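\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4}
\usepackage{bm}
\def\up{\uparrow}
\def\dwn{\downarrow}

\begin{document}
\title{Shock Formation in Polaronic Clouds Immersed in a Dynamical Fermi Sea}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an analytic theory of shock formation in colliding Fermi polaronic clouds, which has so far been simulated with a static majority gas.
Once the majority gas is allowed to move, the polaron-polaron repulsion $\kappa$ acts on slow clouds only through $\kappa-5\chi^2/9$, where $\chi$ is the polaron binding energy in units of the Fermi energy.
This combination vanishes for identical fermions at unitarity.
What remains is a weak velocity-dependent interaction, which turns into a two-stream instability near the majority sound velocity.
For the axial equations of slow clouds, we prove that every smooth, positive, rapidly decaying profile released from rest breaks strictly before the quarter-period collision time $t_{\rm c}$, and that this universal bound is optimal.
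The breaking time is controlled by the initial gradient and not by the Mach number.
For the cloud parameters of the original proposal, it lies between $0.20t_{\rm c}$ and $0.61t_{\rm c}$.
\end{abstract}
\maketitle

{\it Introduction}---
Cold atoms make it possible to follow strongly interacting quantum fluids far from equilibrium~\cite{Giorgini}.
Shock waves, for example, have been imaged in colliding clouds of a unitary Fermi gas~\cite{Joseph}.
At large spin polarization, the minority atoms of such a gas become Fermi polarons~\cite{Massignan}, whose energy and effective mass are accurately known~\cite{Schirotzek,Nascimbene}.
The interaction that the Fermi sea induces between them has been measured more recently~\cite{Baroni}, and its behavior at strong coupling is still debated~\cite{Pessoa}.
\par
Tajima, Takahashi, Nakano, and Iida proposed to probe this interaction by colliding two polaronic clouds inside a trapped majority gas~\cite{Tajima}.
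They integrated one-dimensional hydrodynamic equations for two initial separations, keeping the majority gas at rest.
They attributed the resulting shocks to flow faster than the polaronic first sound, and concluded that the shocks reflect the induced repulsion through the sound velocity.
A later study treated the quantum collision of two polarons with a prescribed mediated potential~\cite{Takahashi}.
The motion of the majority gas was left open, as was a general condition for the shocks to form.
\par
Earlier work bears on both questions.
In equilibrium, the interaction between identical Fermi polarons vanishes at fixed majority chemical potential~\cite{Mora,Yu,Levinsen}, and linear collective modes have been calculated with both components mobile~\cite{Recati,Hofmann}.
Wave breaking without a trap is characterized in Refs.~\cite{Lax,Chen}, while studies in a harmonic trap have dealt with particular pulses and dam-break flows~\cite{Damski,Olshanii,Sharan}.
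\par
In this work, we first derive the nonlinear equation of motion of polarons in a moving Fermi sea, and find that the induced repulsion drops out of slow collisions.
We then prove that a shock forms before the nominal collision time for any concentration, width, and separation of the clouds, and we bound its formation time from both sides.
The first step is an expansion in the impurity concentration.
The second is rigorous for the resulting equations.
\par
{\it Formulation}---
We consider a mass-balanced unitary Fermi gas with densities $n_\sigma$ and velocity fields $\bm v_\sigma$, where $\sigma=\up$ labels the majority.
Both components feel the trap $V=m(\omega_z^2z^2+\omega_\perp^2r_\perp^2)/2$, and $\hbar=1$.
As in Ref.~\cite{Tajima}, we work at zero temperature, neglect spin drag and viscosity, and use the Landau-Pomeranchuk energy density
\begin{align}
E={}&\tfrac35n_\dwn\varepsilon_{{\rm F},\dwn}
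+\tfrac35n_\up\varepsilon_{{\rm F},\up}\nonumber\\
&\times\left[1-\tfrac53\chi x+\kappa x^2+O(x^3)\right].
\label{E}
\end{align}
Here $x=n_\dwn/n_\up$, $\varepsilon_{{\rm F},\up}=(6\pi^2n_\up)^{2/3}/2m$, and $\varepsilon_{{\rm F},\dwn}=(6\pi^2n_\dwn)^{2/3}/2m^*$, with the effective mass $m^*=(1+\beta)m$.
For numerical values we take $\chi=0.6$, $\kappa=0.2$, and $\beta=0.17$ from that work.
\par
By Galilean invariance, the excess mass $\beta m$ belongs to the relative velocity $\bm w=\bm v_\dwn-\bm v_\up$~\cite{Andreev,Recati}.
The Lagrangian density is therefore
\begin{equation}
{\cal L}=\frac m2\Big(\sum_\sigma n_\sigma v_\sigma^2+\beta n_\dwn w^2\Big)-E-(n_\up+n_\dwn)V .
\label{L}
\end{equation}
We impose $\partial_tn_\sigma+\nabla\cdot(n_\sigma\bm v_\sigma)=0$ with multipliers $\phi_\sigma$.
Variation gives $n_\sigma\nabla\phi_\sigma=\partial{\cal L}/\partial\bm v_\sigma$ and $\partial_t\phi_\sigma+\bm v_\sigma\cdot\nabla\phi_\sigma=\partial{\cal L}/\partial n_\sigma$.
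With $E_\sigma=\partial E/\partial n_\sigma$, the gradients of the latter equations read
\begin{align}
\partial_t(\bm v_\dwn+\beta\bm w)&=-\nabla\Big[\frac{(1+\beta)v_\dwn^2-\beta v_\up^2}{2}+\frac{E_\dwn+V}{m}\Big],\label{down}\\
\partial_t(\bm v_\up-\beta x\bm w)&=-\nabla\Big[\frac{v_\up^2}{2}-\beta x\bm w\cdot\bm v_\up+\frac{E_\up+V}{m}\Big].\label{up}
\end{align}
The model of Ref.~\cite{Tajima} is Eq.~(\ref{down}) with $\bm v_\up=\bm0$ and fixed $n_\up$.
\par
Each polaron carries $\chi$ majority atoms, so we introduce the background density $n_{\rm b}=n_\up-\chi n_\dwn$ and its Fermi energy $\varepsilon_{\rm b}$.
Substituting $n_\up=n_{\rm b}+\chi n_\dwn$ into Eq.~(\ref{E}), we find that the terms linear in $n_\dwn$ cancel.
The quadratic term has the coefficient $(\chi^2/3-2\chi^2/3+3\kappa/5)\varepsilon_{\rm b}/n_{\rm b}$.
Thus
\begin{gather}
E=\tfrac35n_{\rm b}\varepsilon_{\rm b}+\tfrac35n_\dwn\varepsilon_{{\rm F},\dwn}+\tilde\zeta n_\dwn^2+O(n_\dwn^3),\\
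\tilde\zeta=\frac{3\tilde\kappa\varepsilon_{\rm b}}{5n_{\rm b}},\qquad \tilde\kappa=\kappa-\frac59\chi^2 .
\label{kt}
\end{gather}
The Mora-Chevy relation for identical fermions at unitarity~\cite{Mora} is $\kappa=5\chi^2/9$, that is, $\tilde\kappa=0$.
The numerical values above satisfy it exactly.
\par
This static cancellation extends to the nonlinear dynamics, because $E_\dwn+\chi E_\up=(\partial E/\partial n_\dwn)_{n_{\rm b}}$.
Adding $\chi$ times Eq.~(\ref{up}) to Eq.~(\ref{down}), we obtain
\begin{align}
&m^*\Big(\partial_t\bm v_\dwn+\frac{\nabla v_\dwn^2}{2}\Big)\nonumber\\
&\quad+\nabla\big[\varepsilon_{{\rm F},\dwn}+2\tilde\zeta n_\dwn+O(n_\dwn^2)+(1+\chi)V\big]\nonumber\\
&=-(\chi-\beta)m\Big(\partial_t\bm v_\up+\frac{\nabla v_\up^2}{2}\Big)\nonumber\\
&\quad+\chi\beta m\big[\partial_t(x\bm w)+\nabla(x\bm w\cdot\bm v_\up)\big],
\label{exact}
\end{align}
with no assumption on the velocities or the geometry.
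The factor $(\chi-\beta)m=(1+\chi)m-m^*$ is the difference between the mass that a polaron carries and its inertial mass.
It is the analog of the backflow coupling in helium mixtures~\cite{BBP}.
\par
Let us count the orders for slow clouds around which the majority gas has equilibrated before the release.
We take $x=O(\epsilon^3)$, times of order $\omega_z^{-1}$, lengths of order $\epsilon R_z$, and $v_\dwn=O(\epsilon v_{\rm F})$.
Here $R_z$ is the majority radius and $v_{\rm F}=\omega_zR_z$ is the central Fermi velocity.
The polaronic flow and sound velocities are then comparable.
Equation~(\ref{up}) and the continuity equation
\begin{equation}
\partial_tn_{\rm b}+\nabla\cdot(n_\up\bm v_\up-\chi n_\dwn\bm v_\dwn)=0
\end{equation}
are balanced by $v_\up=O(xv_\dwn)$ and a relative change $O(\epsilon^5)$ in $n_{\rm b}$.
Hence it is $n_{\rm b}$, and not $n_\up$, that keeps its Thomas-Fermi profile.
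Compared with the Fermi pressure, the $\tilde\zeta$ term in Eq.~(\ref{exact}) is $O(x^{1/3})$, whereas the right-hand side is $O(x)$.
Up to this $O(x)$ error, {\it a static Fermi sea is consistent only if $\kappa$ is replaced by $\tilde\kappa$.}
\par
The axial motion of slow clouds, with $n=n_\dwn$ and $v=v_{z,\dwn}$, then obeys
\begin{equation}
\begin{split}
&\partial_tn+\partial_z(nv)=0,\\
&\partial_tv+v\partial_zv+\frac{c^2(n)}{n}\partial_zn=-\Omega^2z ,
\end{split}
\label{euler}
\end{equation}
where $\Omega=\omega_z\sqrt{(1+\chi)/(1+\beta)}$.
The nominal collision time is $t_{\rm c}=\pi/2\Omega$.
For $\tilde\kappa=0$, the sound velocity is $c=c_{\rm P}\equiv\sqrt{2\varepsilon_{{\rm F},\dwn}/3m^*}\propto n^{1/3}$.
\par
We shall allow any smooth $c(n)>0$ such that
\begin{equation}
0<\Gamma_0\le\Gamma(n)\equiv\frac{d\ln c}{d\ln n}\le1
\label{Gamma}
\end{equation}
for some constant $\Gamma_0$.
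This covers any combination of Fermi pressure and constant repulsive two- and three-body terms, for which $1/3\le\Gamma\le1$.
It also covers an elongated cloud in transverse equilibrium, for which $n$ is the line density and $\Gamma=1/5$.
We define $I(n)=\int_0^nc(n')\,dn'/n'$, so that $dc/dI=\Gamma$ and $c\le I$.
\par
The clouds are released from rest with a smooth profile $n_0(z)>0$ on the whole axis.
We assume that $I_0=I(n_0)$ decays faster than any power of $|z|$ and that $I_0'\to0$ at infinity.
An example is the profile of Ref.~\cite{Tajima},
\begin{equation}
n_0(z)=\frac{YR_zn_\up(0)}{2\sqrt{2\pi}\,\eta}\sum_\pm e^{-(z\pm z_{\rm I})^2/2\eta^2},
\label{gauss}
\end{equation}
with arbitrary concentration $Y$, width $\eta$, and position $z_{\rm I}$.
\par
{\it Results}---
We begin with the first sound of a uniform cloud that moves with velocity $u$ through the Fermi sea.
Consider a plane wave along the flow, with phase velocity $s$ and relative density amplitudes $a_\sigma$.
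Continuity gives $\delta v_\up=sa_\up$ and $\delta v_\dwn=(s-u)a_\dwn$.
With $E_{\sigma\sigma'}=\partial^2E/\partial n_\sigma\partial n_{\sigma'}$ and $J=\beta ms^2+n_\up E_{\up\dwn}$, Eqs.~(\ref{down}) and (\ref{up}) become
\begin{equation}
\begin{split}
\big[m^*(s-u)^2-n_\dwn E_{\dwn\dwn}\big]a_\dwn&=Ja_\up,\\
\big[ms^2+\beta mxs(s+2u)-n_\up E_{\up\up}\big]a_\up&=xJa_\dwn .
\end{split}
\label{linear}
\end{equation}
Let $c_\up=\sqrt{2\varepsilon_{{\rm F},\up}/3m}$ be the majority sound velocity.
For small $x$ we have $n_\up E_{\up\up}\simeq mc_\up^2$, $n_\up E_{\up\dwn}\simeq-\chi mc_\up^2$, and $n_\dwn E_{\dwn\dwn}\simeq m^*c_{\rm P}^2+9\kappa xmc_\up^2/5$, where $c_{\rm P}=c_\up x^{1/3}/(1+\beta)$.
Away from $|s|=c_\up$, the polaronic branches therefore satisfy
\begin{gather}
(s-u)^2=c_{\rm P}^2\left[1+\tfrac95(1+\beta)\,\kappa_{\rm eff}\,x^{1/3}\right],\label{sound}\\
\kappa_{\rm eff}=\kappa-\frac59\,\frac{(\chi-\beta M^2)^2}{1-M^2},\qquad M=\frac{s}{c_\up}.
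\label{keff}
\end{gather}
\par
The sound velocity of Ref.~\cite{Tajima} corresponds to $\kappa_{\rm eff}=\kappa=0.2$, which raises $(s-u)^2$ by $14\%$ at the peak concentration $x=0.04$ used there.
Equation~(\ref{keff}) gives instead $\kappa_{\rm eff}=\tilde\kappa=0$ at $M=0$, and $-0.031<\kappa_{\rm eff}\le0$ for $|M|\le1/2$.
We note that an additional term $\propto n_\dwn^2w^2$ in Eq.~(\ref{L}) would add a regular $O(M^2)$ contribution.
It would change neither the value at $M=0$ nor the residue at $M=1$.
\par
The cancellation does not require a hydrodynamic majority.
For a collisionless one, the density response is given by the Lindhard function~\cite{Pines}, and the current couplings enter only at order $s^2$.
At the trap center this gives $\kappa_{\rm eff}=\kappa-(5\chi^2/9)(1+i\pi s/2v_{\rm F})+O(s^2/v_{\rm F}^2)$, which adds Landau damping but no repulsion.
\par
The pole in Eq.~(\ref{keff}) signals a two-stream instability of the kind known in superfluid mixtures~\cite{Haber}.
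Setting $u=c_\up+\alpha c_{\rm P}$ and $s=c_\up+yc_{\rm P}$ in Eq.~(\ref{linear}), we obtain, as $x\to0$,
\begin{equation}
y\big[(y-\alpha)^2-1\big]=\tfrac12(\chi-\beta)^2(1+\beta)^2 .
\end{equation}
The concentration has dropped out.
Two roots are complex when the right-hand side exceeds the local maximum of the cubic, that is, when
\begin{equation}
(\alpha^2+3)^{3/2}+\alpha^3-9\alpha<\tfrac{27}{4}(\chi-\beta)^2(1+\beta)^2 .
\end{equation}
For our parameters this window is approximately $0.46<\alpha<1.47$.
A cloud on the trajectory $z_{\rm I}\cos\Omega t$ stays below the local $c_\up$ only if $z_{\rm I}<\omega_zR_z/\sqrt3\Omega=0.49R_z$.
For the choice $z_{\rm I}=0.8R_z$ of Ref.~\cite{Tajima}, it reaches $c_\up$ already at $0.28t_{\rm c}$, where the majority gas can no longer be eliminated.
\par
We now turn to shock formation in Eq.~(\ref{euler}).
Let $t_{\rm s}$ be the lifetime of the smooth solution and $S=\max_z|I_0'(z)|$.
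Under the assumptions stated above, the following hold.
\par
(i) For every initial profile,
\begin{equation}
\arctan\frac{\Omega}{S}\le\Omega t_{\rm s}<\frac\pi2 .
\label{main}
\end{equation}
\par
(ii) The breakdown is the onset of a shock.
It is confined to a bounded interval, on which $n$, $1/n$, and $v$ remain bounded while $\partial_zv$ is unbounded below as $t\to t_{\rm s}$.
\par
(iii) Let $c\propto n^{1/3}$ and $c_0=c(n_0)$.
Suppose that at some point $z_0$ we have $K\equiv-c_0'(z_0)\ge\Omega$ and $n_0(z)\le n_0(z_0)$ for all $z\ge z_0$.
Then
\begin{equation}
\Omega t_{\rm s}\le\sqrt{\frac32}\,\arctan\frac{\Omega}{K}.
\label{steep}
\end{equation}
\par
The proof uses one standard fact~\cite{Li}.
Smooth data with $n>0$ on a compact interval determine a unique smooth solution in the domain of determinacy, which is the region between the two inward characteristics from the end points.
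This solution continues as long as $n$, $1/n$, $v$, and their first derivatives stay bounded.
\par
Write $\theta=\Omega t<\pi/2$ and $D_\pm=\partial_t+(v\pm c)\partial_z$.
Equation~(\ref{euler}) is equivalent to $D_\pm(v\pm I)=-\Omega^2z$.
Guided by the lens transformation~\cite{Niederer}, we define
\begin{equation}
W_\pm=(v\pm I)\cos\theta+\Omega z\sin\theta .
\end{equation}
Direct differentiation gives
\begin{gather}
D_\pm W_\pm=\mp\Omega(I-c)\sin\theta,\label{W}\\
\cos^2\theta\,D_\pm\frac{z}{\cos\theta}=W_\pm\mp(I-c)\cos\theta .\label{char}
\end{gather}
Since $0<c\le I$, $W_+$ cannot increase along a $+$ characteristic and $W_-$ cannot decrease along a $-$ characteristic.
Moreover, $W_+-W_-=2I\cos\theta>0$, and the right-hand side of Eq.~(\ref{char}) lies between $W_-$ and $W_+$.
In the domain of determinacy of an interval on which $I_0\le\bar I$, we thus have
\begin{equation}
|W_\pm|\le\bar I,\qquad I\le\bar I/\cos\theta .
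\label{max}
\end{equation}
There, $z/\cos\theta$ changes by at most $(\bar I/\Omega)\tan\theta$ along any characteristic or fluid trajectory.
These domains therefore cover the whole axis, and no condition at infinity is needed.
Equation~(\ref{max}) also shows that the rapid decay of $I$ persists.
So does that of $n$, because $\Gamma\le1$ implies $n\le{\rm const}\times I$ at small $n$.
The energy
\begin{equation}
{\cal E}=\int dz\left[\tfrac12nv^2+e(n)+\tfrac12n\Omega^2z^2\right]
\end{equation}
is then conserved, where $e''=c^2/n$ and $e(0)=e'(0)=0$.
\par
To prove the upper bound in Eq.~(\ref{main}), we confine the cloud between two characteristics, in the spirit of Refs.~\cite{Sideris,Makino}.
Let $z_+(t)$ be the $+$ characteristic from $L$, and $z_-(t)$ the $-$ characteristic from $-L$.
Equations~(\ref{W}) and (\ref{char}) give $\pm z_\pm\le L\cos\theta+I_0(\pm L)\sin\theta/\Omega$.
Their distance hence obeys
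\begin{equation}
\ell(t)\le2L\cos\theta+\frac{I_0(L)+I_0(-L)}{\Omega}.
\label{squeeze}
\end{equation}
Both characteristics move outward relative to the fluid, so no atom can leave the interval between them.
\par
Let $N=\int n_0\,dz$, and take $L$ so large that the interval holds $N_L\ge N/2$ atoms.
Convexity of $e$ gives ${\cal E}\ge\ell\,e(N_L/\ell)$.
By Eq.~(\ref{Gamma}), $e(n)/n$ increases without bound, so we can define $\bar n$ by $e(\bar n)/\bar n=2{\cal E}/N$.
It follows that $\ell(t)\ge\ell_0\equiv N/2\bar n$, where $\ell_0$ does not depend on $L$.
We now enlarge $L$ until $I_0(\pm L)\le\Omega\ell_0/4$.
Equation~(\ref{squeeze}) then requires $\cos\theta\ge\ell_0/4L$ as long as the flow is smooth.
Therefore
\begin{equation}
\Omega t_{\rm s}\le\arccos\frac{\ell_0}{4L}<\frac\pi2 .
\end{equation}
Physically, the trap focuses the dilute tails at $t_{\rm c}$, while the bulk between them lacks the energy to be compressed to a point.
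\par
For the lower bound and for (ii), we follow the gradients $f_\pm=\partial_z(v\pm I)$, using Lax's method~\cite{Lax} with an external force, as in Ref.~\cite{Tadmor}.
Differentiating $D_\pm(v\pm I)=-\Omega^2z$ gives
\begin{equation}
D_\pm f_\pm=-\frac{1+\Gamma}{2}f_\pm^2-\frac{1-\Gamma}{2}f_+f_--\Omega^2 .
\label{f}
\end{equation}
Suppose that both $f_\pm\ge-\mu$ with $\mu\ge0$, and that one of them equals $-\mu$.
Its derivative in Eq.~(\ref{f}) is then at least $-\mu^2-\Omega^2$.
Comparison with the solution of $\dot\mu=\mu^2+\Omega^2$, $\mu(0)=S$, yields
\begin{equation}
f_\pm\ge-\Omega\tan\big[\theta+\arctan(S/\Omega)\big].
\label{lower}
\end{equation}
Next, continuity gives $D_\pm\ln n=-f_\mp$, which turns Eq.~(\ref{f}) into
\begin{equation}
D_\pm\Big(\sqrt{\frac cn}\,f_\pm\Big)=-\sqrt{\frac cn}\,\Big(\frac{1+\Gamma}{2}f_\pm^2+\Omega^2\Big)<0 .
\label{riccati}
\end{equation}
The ratio $n/c$ is nondecreasing in $n$, and $n$ is bounded by Eq.~(\ref{max}).
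Hence $f_\pm$ and $\partial_zv=(f_++f_-)/2$ are bounded above in every compact domain of determinacy.
Along fluid trajectories $n=n_0\exp(-\int\partial_zv\,dt)$, so $n$ is also bounded away from zero there.
\par
The only possible breakdown is thus a divergence of $f_+$ or $f_-$ to $-\infty$, which forces $\partial_zv\to-\infty$.
Equation~(\ref{lower}) excludes this for $\theta<\arctan(\Omega/S)$, and (i) is proved.
The same estimate applies to distant intervals, with $S$ replaced by the local maximum of $|I_0'|$.
This maximum tends to zero and $t_{\rm s}<t_{\rm c}$, so the distant tails remain smooth beyond $t_{\rm s}$.
This proves (ii).
\par
For (iii), we need a lower bound on $c$ along the $+$ characteristic from $z_0$.
With $I=3c$, $q=\cos^{1/3}\theta$, and $k=-\dot q/q\ge0$, Eq.~(\ref{W}) becomes the linear system
\begin{equation}
D_\pm W_\pm=k(W_\mp-W_\pm).
\label{coop}
\end{equation}
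It preserves inequalities between solutions, because its integral form along the characteristics has a positive kernel.
Let $\bar I=3c_0(z_0)$ and $A_\pm=\bar I(1\pm q^2)/2$.
Both $(A_+,A_-)$ and $(-A_-,-A_+)$ solve Eq.~(\ref{coop}), and they enclose $(W_+,W_-)$ at $t=0$ for $z\ge z_0$.
Therefore $-A_+\le W_-\le A_-$ on the characteristic and to its right.
\par
On the characteristic itself, $D_+W_+\ge-k(W_++A_+)$ with $W_+(0)=\bar I$, which integrates to $W_+\ge\bar Iq-A_-$.
Since $W_+-W_-=6cq^3$, we obtain
\begin{equation}
r\equiv\frac{c}{c_0(z_0)}\ge\frac{q+q^2-1}{2q^3}>\frac5{12}\qquad(\theta\le\pi/3).
\end{equation}
The middle expression increases with $q$ for $q\le1$ and equals $0.42\ldots$ at $q=2^{-1/3}$.
For $G=-f_+/r$, Eq.~(\ref{riccati}) reads
\begin{equation}
D_+G=\frac23rG^2+\frac{\Omega^2}{r},\qquad G(0)=3K .
\end{equation}
Thus $G\ge3\Omega$, and the right-hand side increases with $r$ for $r\ge5/12$.
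It follows that $D_+G\ge5G^2/18+12\Omega^2/5$, so that $G$ diverges no later than $\theta=\sqrt{3/2}\arctan(\sqrt{24/25}\,\Omega/K)$.
This angle is below the bound in Eq.~(\ref{steep}), which is itself below $\pi/3$.
The proof is complete.
\par
Both bounds in Eq.~(\ref{main}) are optimal in the class (\ref{Gamma}).
For $\Gamma=1$, Eq.~(\ref{f}) closes and the lower bound is an equality.
For any equation of state, $S\to0$ as $Y\to0$ in Eq.~(\ref{gauss}), so that $t_{\rm s}\to t_{\rm c}$.
\par
Let us apply the bounds to the cloud parameters $Y=0.01$ and $\eta=0.05R_z$ of Ref.~\cite{Tajima}, with $\tilde\kappa=0$.
The peak sound velocity is $c_{\rm max}=0.1686v_{\rm F}$, and $\Omega=1.169\omega_z$.
The steepest point of $c_0$ is $z_0=z_{\rm I}+\sqrt3\eta$, where $K=c_{\rm max}e^{-1/2}/\sqrt3\eta=1.01\Omega$, and $S=3K$.
The second Gaussian changes these slopes by less than one part in $10^5$ if $z_{\rm I}\ge2\eta$.
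Equations~(\ref{main}) and (\ref{steep}) give
\begin{equation}
0.20\,t_{\rm c}\le t_{\rm s}\le0.61\,t_{\rm c}
\label{window}
\end{equation}
for all such separations, including the slow collision $z_{\rm I}=0.1R_z$.
For large $z_{\rm I}$, Eq.~(\ref{window}) remains true of Eq.~(\ref{euler}), although that equation then ceases to represent the two-fluid system.
\par
The absence of $z_{\rm I}$ from this result reflects the harmonic potential theorem~\cite{Dobson}.
If $(n,v)$ solves Eq.~(\ref{euler}), so does
\begin{equation}
n(z-d\cos\theta,t),\quad v(z-d\cos\theta,t)-\Omega d\sin\theta
\end{equation}
for any $d$.
This shift changes the Mach number $|v|/c$ at will, but leaves $t_{\rm s}$ and the shape of the cloud unchanged.
No threshold in $|v|/c$ can therefore decide whether or when a cloud breaks.
For instance, a single equilibrium Thomas-Fermi cloud displaced by $d$ oscillates rigidly at an arbitrarily large Mach number.
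This cloud has a sharp edge, so it also shows that the assumption of positive tails in (i) cannot simply be dropped.
\par
Finally, two sharp-edged clouds cannot stay smooth either, even in three dimensions and with position-dependent interactions.
Consider Eq.~(\ref{exact}) without its right-hand side and with an interaction energy density $\zeta(\bm r)n^2+\tau(\bm r)n^3$, where $\zeta$ and $\tau$ do not decrease with $|z|$.
This includes the static-sea equations of Ref.~\cite{Tajima}.
Suppose that a compactly supported $C^1$ flow, symmetric under $z\to-z$, starts from rest with $n=0$ on the plane $z=0$.
By symmetry $v_z=0$ on this plane, so $n$ remains zero there.
Let $Z$ be the center of mass of the $N_+$ atoms in $z>0$.
The pressure integrates to a vanishing surface term, which leaves
\begin{equation}
\ddot Z+\Omega^2Z=-\int_{z>0}\!\frac{d^3r}{m^*N_+}\big(n^2\partial_z\zeta+n^3\partial_z\tau\big)\le0 .
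\end{equation}
Hence $Z(t)\le Z(0)\cos\Omega t$ for $t\le t_{\rm c}$, which contradicts $Z(t_{\rm c})>0$.
Smoothness is again lost by $t_{\rm c}$, although this argument does not identify the type of singularity.
\par
Here we note the limits of the analysis.
Statements (i)--(iii) are proved for Eq.~(\ref{euler}), and not for the coupled Eqs.~(\ref{down}) and (\ref{up}), which they describe to leading order for slow clouds.
They concern the first singularity only.
Equation~(\ref{E}) omits the nonparabolic part of the polaron dispersion, a single-polaron effect of relative order $x^{2/3}$.
Spin drag, which grows rapidly with velocity~\cite{Bruun}, and departures from local equilibrium must be assessed for each experiment.
\par
{\it Summary}---
In this work, we have included the motion of the Fermi sea in the collision of polaronic clouds and determined when shocks form.
The response of the sea cancels the induced repulsion between slow identical fermions, in the nonlinear equations as well as in the first sound.
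The remaining interaction depends on velocity and leads to an instability near the majority sound velocity.
In the axial dynamics of slow clouds, every profile with smooth decaying tails breaks before $t_{\rm c}$, at a time bounded in terms of its initial gradient.
\par
These results suggest how the protocol of Ref.~\cite{Tajima} should be used.
Slow collisions test the cancellation $\tilde\kappa=0$, while faster ones probe the backflow mass $(1+\chi)m-m^*$.
Varying $z_{\rm I}$ at fixed cloud shape would distinguish the gradient mechanism from a Mach-number threshold.
The continuation of the flow beyond the first shock remains open.

\end{document}
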